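# Optimal simultaneous bounds on gravitational dipole radiation and a varying gravitational constant from compact binary inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational waves (GWs) from inspiraling binaries can test dipolar gravitational radiation (DGR) and a varying gravitational constant $G$ together. Existing joint forecasts are two to three times looser than single-parameter ones, and they fail when the leading varying-$G$ term vanishes. We improve them analytically. First, we correct the standard varying-$G$ phase coefficient for unequal bodies and extend it by 1.5 post-Newtonian (PN) orders, which removes the singularity of the Fisher matrix. Second, we use the positivity of the dipole flux to construct limits on $\dot G/G$ that hold for every dipole strength, and we prove them optimal when general relativity (GR) is correct. One of the two limits from each event reaches single-parameter precision, and a mixed catalog improves both. For the published B-DECIGO benchmark, this limit falls from $7.1\times10^{-9}$ to at most $3.9\times10^{-9}\,{\rm yr}^{-1}$. Third, when the PN coefficients are fitted freely and the noise spectrum falls no faster than $f^{-4}$, the gain is at least a factor of 2, and this constant is sharp. The gain is at least 19.6 if the eccentricity is also unknown.

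## 1. Introduction

Many extensions of GR contain an additional gravitational field. Its cosmological evolution can make $G$ depend on time, and its coupling to compact bodies can produce DGR, whose strength is described by a parameter $B$ [1]. Both effects change the orbital decay of a binary, so they should be constrained together.

Binary pulsars have long been used in this way [2,3]. A recent joint analysis gives $B=(0.4\pm4.6)\times10^{-9}$ and $\dot G/G=(-1.1\pm5.1)\times10^{-13}\,{\rm yr}^{-1}$ [4]. GWs extend these tests to black holes (BHs), to distant sources and to fast orbits.

In the GW phase, DGR enters at $-1$PN order and $\dot G$ at $-4$PN order. The latter term was introduced by Yunes et al. [5] and revised by Tahura and Yagi [6], whose formula is still used in current analyses [7]. Single-parameter forecasts for decihertz detectors are given in Ref. [8].

Wang et al. [9] fitted both effects with the Fisher information matrix (FIM). For a GW170817-like binary neutron star (BNS) in B-DECIGO they obtained $\sigma_B=3.4\times10^{-11}$ and $\sigma_{\dot G}/G=7.1\times10^{-9}\,{\rm yr}^{-1}$. They found that correlation loosens both bounds by a factor of two to three, and that the FIM is singular on strips of parameter space. Later studies have computed the overlaps between PN orders numerically [10] and examined DGR together with eccentricity [11].

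In this work we remove the singular strips and show that the correlation penalty can be partly avoided. Dipole radiation only speeds up an inspiral, so it biases $\dot G$ in a known direction. Optimal inference under such sign restrictions is known in statistics [12,13], and our Result 2 is a case of that theory. To our knowledge, its application here is new, as are the corrected phase (Result 1), the sign law (Result 3) and the sharp bound on the gain (Result 4).

Section 2 sets up the FIM, Section 3 derives the waveform, Section 4 gives the bounds, and Section 5 discusses them. The speed of light and the value of $G$ at coalescence are set to 1.

## 2. Fisher information matrix

We assume Gaussian noise and work in the linear signal approximation [14]. For $\tilde h=\mathcal A f^{-7/6}e^{i\Psi}$, the amplitude decouples from the phase parameters. With $x=\ln f$, two phase perturbations have the inner product

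$$
\langle\phi,\psi\rangle=\int_{x_0}^{x_1}\phi\,\psi\,w\,dx,\qquad w=\frac{4\mathcal A^2f^{-4/3}}{S_n(f)}, \tag{1}
$$

where $S_n$ is the noise spectral density and $[x_0,x_1]$ is the observed band.

Let $\mathcal N$ be the span of the derivatives of $\Psi$ with respect to the ordinary parameters, such as the masses and the time and phase of coalescence. Let $P$ project onto the orthogonal complement of $\mathcal N$. After these parameters are fitted, the data are

$$
y=\sum_i\theta_iP\partial_i\Psi+\text{unit white noise},
$$

where $\theta_i$ are the non-GR parameters. The reduced FIM is $F_{ij}=\langle P\partial_i\Psi,P\partial_j\Psi\rangle$.

For two parameters, the individual errors, the correlation and the marginalized errors are

$$
\sigma_i^{\rm ind}=F_{ii}^{-1/2},\qquad c=-\frac{F_{12}}{\sqrt{F_{11}F_{22}}},\qquad \sigma_i=\kappa\,\sigma_i^{\rm ind},\qquad \kappa=\frac1{\sqrt{1-c^2}}. \tag{2}
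$$

We call $\mathcal N$ *closed* if it is spanned by functions $f^{-q}(\ln f)^l$, with $0\le l<m_q$, for finitely many real exponents $q$. Such a space is invariant under $d/dx$. Examples are the 1PN phase, the 2PN phase with free spin-orbit and spin-spin terms [15], and the phase at any order with all PN coefficients free. The last choice suits a theory-independent test, because a theory with DGR generally shifts the higher coefficients as well.

The nonspinning 3.5PN model of Ref. [9] is not closed. Results 1 and 2 apply to it, while Results 3 and 4 assume closure.

## 3. Compact binary signals and GW observatories

As in Refs. [5,6], we treat the variation of $G$ adiabatically. At each instant the binary follows a nonspinning circular GR orbit with the current values of $G$, $m_1$ and $m_2$. The masses respond through the sensitivities $s_i=-\partial\ln m_i/\partial\ln G$. These lie in $[0,1/2]$, and a BH has $s_i=1/2$.

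Write $M=m_1+m_2$, $\eta=m_1m_2/M^2$, $S=s_1+s_2$ and $\bar s=(m_1s_1+m_2s_2)/M$. Let $g=\dot G/G$. Masses and times refer to the detector frame. The logarithmic rates of change of $GM$, $Gm_1m_2$ and $\eta$ are $\lambda_Mg$, $\lambda_Jg$ and $\lambda_\eta g$, with

$$
\lambda_M=1-\bar s,\qquad \lambda_J=1-S,\qquad \lambda_\eta=2\bar s-S. \tag{3}
$$

Let $v=(\pi GMf)^{1/3}$. In GR the angular momentum is $J=Gm_1m_2\,j(v,\eta)$, and the inspiral obeys $d\ln v/dt=R(v,\eta)/GM$, where [16]

$$
j=\frac1v\left[1+\left(\frac32+\frac\eta6\right)v^2+O(v^4)\right],\qquad
R=\frac{32}{5}\eta v^8\left[1-rv^2+4\pi v^3+O(v^4)\right], \tag{4}
$$

and $r=743/336+11\eta/4$.

A homogeneous $G(t)$ preserves rotational symmetry, so only radiation changes $J$. Differentiating $\ln J$ therefore gives

$$
\frac{d\ln v}{dt}=\frac{R}{GM}+gD,\qquad D=-\frac{\lambda_J+\lambda_\eta\,\partial_{\ln\eta}\ln j}{\partial_{\ln v}\ln j}. \tag{5}
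$$

The frequency evolves as $\dot f/f=3\,d\ln v/dt-\lambda_Mg$. We measure $t$ from coalescence and expand $GM$, $v$ and $\eta$ to first order in $gt$ at fixed $f$. This yields

$$
\frac{\delta\dot f}{\dot f}=g\left\{t\left[\lambda_M\left(\tfrac13\partial_{\ln v}\ln R-1\right)+\lambda_\eta\,\partial_{\ln\eta}\ln R\right]+\frac MR\left(D-\frac{\lambda_M}{3}\right)\right\}, \tag{6}
$$

where $t(f)$ takes its GR value. Within the adiabatic model, Eq. (6) holds at every PN order. The phase follows from the stationary-phase relation $d^2\Psi/df^2=2\pi/\dot f$.

**Result 1.** *Through relative 1.5PN order, the varying-$G$ phase is*

$$
\delta\Psi_{\dot G}=-\frac{25}{851968}\frac{gM}{\eta^2}\,v^{-13}\left(C_0+C_2v^2+C_3v^3\right), \tag{7}
$$

$$
\begin{aligned}
C_0&=-13\lambda_M+24\lambda_J-3\lambda_\eta=11-21S+7\bar s,\\
C_2&=\frac{8r}{3}C_0+\frac{64}{77}(117+r+13\eta)\lambda_J+\frac{2}{11}(91\eta-8r)\lambda_\eta,\\
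C_3&=-\frac{64\pi}{5}C_0+\frac{288\pi}{25}\lambda_\eta .
\end{aligned} \tag{8}
$$

*For all masses and all $s_1,s_2\in[0,1/2]$, $C_0=0$ implies $C_2>28$. Adding $\dot G$ to a nonsingular FIM for $B$ and the GR parameters therefore never makes it singular.*

Appendix A gives the expansion leading to Eq. (8). To prove the second statement, suppose $C_0=0$. Then $S=(11+7\bar s)/21\le29/42$, so $\lambda_J\ge13/42$. In $C_2$, the coefficient of $\lambda_J$ exceeds 98, and the coefficient of $\lambda_\eta$ is smaller than 3.3 in magnitude. Since $|\lambda_\eta|\le1/2$, we get $C_2>28$.

Thus $\partial_g\Psi$ always contains $f^{-13/3}$ or $f^{-11/3}$. The other derivatives contain only terms $f^{-q}(\ln f)^l$ with $q\le7/3$. Distinct terms of this form are linearly independent on any band, which completes the proof.

Our $C_0$ differs from the coefficient $11+3S-41\bar s$ of Refs. [6,7,9] by $24\lambda_\eta$. That coefficient results from letting the specific angular momentum $J/\mu$ drift at the fractional rate $\bar sg$, where $\mu$ is the reduced mass; see Eq. (5) of Ref. [7]. Conservation of $J$ instead requires the rate

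$$
-\frac{\dot\mu}{\mu}=\frac{m_2s_1+m_1s_2}{M}\,g,
$$

in which the masses are interchanged. Three checks support Eq. (8).

- Without radiation, Eq. (5) gives $\dot f/f=(2-3S+\bar s)g$ at leading order. This is Nordtvedt's formula used in pulsar timing [2,4]. The earlier coefficient corresponds to $(2-5\bar s)g$.
- A test body with $s_2=0$ must obey $f\propto(Gm_1)^2$, that is, $\dot f/f=(2-2s_1)g$. Our rate satisfies this and the earlier one does not.
- The $\lambda_M$ terms of Eq. (7) sum to $\pi f\lambda_Mg\,t(f)^2$, the phase produced by a line-of-sight acceleration [17].

The correction is about 1% for GW170817, but it is large for mixed binaries. Take masses $(7,1.4)M_\odot$, with $s_1=1/2$ and the estimate $s_2=0.16\,m_2/(1.33M_\odot)$ used in Ref. [9]. The earlier coefficient is $-5.2$, whereas $C_0\simeq0.08$ and $C_2\simeq34$. An ordinary neutron star–BH binary thus lies almost on the singular strip, and the new $-3$PN term exceeds the $-4$PN term above roughly 1 Hz.

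We next add other effects that accelerate the inspiral. A term $\delta\dot f/\dot f=\epsilon v^{-k}$, with $k>0$ and $\epsilon\ge0$, gives at leading order

$$
\delta\Psi=-\frac{15\,\epsilon\,v^{-5-k}}{16\eta(5+k)(8+k)}\ \propto\ -f^{-p},\qquad p=\frac{5+k}{3}>\frac53 . \tag{9}
$$

We call any phase term of this sign and form a *loss channel*. DGR has $\epsilon=B$ and $p=7/3$, and $B\ge0$ whenever the additional field carries positive energy. A small eccentricity is a loss channel with $p=34/9$ [18]. Gas drag by dynamical friction is one with $p=16/3$ [19].

Results 1–3 hold for any detector. Result 4 requires $f^\nu S_n(f)$ to be nondecreasing for some $\nu$. The B-DECIGO spectrum [20] is a positive combination of $f^{-4}$, $1$ and $f^2$, so it satisfies this with $\nu=4$ over its whole band.

## 4. Simultaneous bounds on $B$ and $\dot G$

### 4.1. Constraints on $B$ and $\dot G$

Write the data from one or several events as

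$$
y=\theta u+\xi+\text{unit white noise},\qquad \xi\in\mathcal K. \tag{10}
$$

Here $\theta$ is the parameter to be bounded, and $\mathcal K$ is the closed convex cone of signals that the other effects can produce. An upper limit $U(y)$ is *valid* if $\Pr(U<\theta)\le\alpha$ for every $\theta$ and every $\xi\in\mathcal K$. A valid limit is therefore a simultaneous bound. Let $z$ be the $1-\alpha$ quantile of the standard normal distribution.

**Result 2.** *Let $u_+\neq0$ be the shortest vector in $u+\mathcal K$, and put $\sigma_+=1/\|u_+\|$. Then*

$$
U=\sigma_+^2\langle u_+,y\rangle+z\sigma_+ \tag{11}
$$

*is valid. If the true signal has $\theta=0$ and $\xi=0$, the median of $U$ is $z\sigma_+$, and every other valid limit $U'$ satisfies $\Pr(U'<\theta_1)\le\Pr(U<\theta_1)$ for all $\theta_1>0$.*

To prove this, write $u_+=u+\xi_*$ with $\xi_*\in\mathcal K$. Varying $u_+$ along any $\xi\in\mathcal K$ gives $\langle u_+,\xi\rangle\ge0$. Rescaling $\xi_*$ gives $\langle u_+,\xi_*\rangle=0$, and hence $\langle u_+,u\rangle=\|u_+\|^2$. The first term of Eq. (11) is then Gaussian, with mean $\theta+\sigma_+^2\langle u_+,\xi\rangle\ge\theta$ and standard deviation $\sigma_+$. This proves validity and gives the median.

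For optimality, consider the allowed signal $\theta=\theta_1$, $\xi=\theta_1\xi_*$, whose mean is $\theta_1u_+$. Under this signal, the event $U'<\theta_1$ has probability at most $\alpha$. By the Neyman–Pearson lemma, the event of this size that is most probable under zero mean is a half-space $\langle u_+,y\rangle<{\rm const}$. That half-space is exactly $U<\theta_1$, which completes the proof.

Replacing $(\theta,u)$ by $(-\theta,-u)$ gives the optimal lower limit, with scale $\sigma_-$. For $z=1$ the two limits enclose $\theta$ with probability at least 68%, so $\sigma_\pm$ can be compared directly with the usual $1\sigma$ error.

Now take $\theta=g$, common to all events, and let each event $e$ have its own $B_e\ge0$. Put $u_e=P\partial_g\Psi$ and $d_e=P\partial_B\Psi$ for that event. The minimization separates by event:

$$
\min_{B\ge0}\|u_e+Bd_e\|^2=
\begin{cases}\|u_e\|^2,& c_e\le0,\\ (1-c_e^2)\|u_e\|^2,& c_e>0.\end{cases}
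$$

In terms of the marginalized errors $\sigma_e$ on $g$ and the factors $\kappa_e$ of Eq. (2), the optimal scales are

$$
\boxed{\ \frac1{\sigma_+^2}=\sum_{c_e\le0}\frac{\kappa_e^2}{\sigma_e^2}+\sum_{c_e>0}\frac1{\sigma_e^2},\qquad
\frac1{\sigma_-^2}=\sum_{c_e\le0}\frac1{\sigma_e^2}+\sum_{c_e>0}\frac{\kappa_e^2}{\sigma_e^2}.\ } \tag{12}
$$

Ordinary marginalization gives $\sum_e\sigma_e^{-2}$ on both sides. Equation (12) is never worse, and it has two direct consequences.

For a single event, one of the two limits has exactly the single-parameter precision. Ref. [9] reports $0.84\le|c|\le0.94$ for its benchmark events, including the BNS in B-DECIGO. For the same signal, template and detector, one of the limits on $\dot G/G$ therefore improves as

$$
7.1\times10^{-9}\,{\rm yr}^{-1}\ \longrightarrow\ 7.1\times10^{-9}\sqrt{1-c^2}\ {\rm yr}^{-1}=(2.4\text{–}3.9)\times10^{-9}\,{\rm yr}^{-1}. \tag{13}
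$$

For a catalog containing both signs of $c_e$, both limits improve. If the two groups carry equal information and share the same $\kappa$, each limit improves by $\sqrt{(1+\kappa^2)/2}$.

Result 2 also gives the optimal upper limit on $B$ for a chosen event. The cone now contains both signs of $g$. Let $I_\pm$ be the sums in Eq. (12) taken over the other events. We must minimize $F_{BB}+2gF_{Bg}+g^2(F_{gg}+I_{{\rm sgn}\,g})$ over $g$, which gives

$$
\frac1{\sigma_B^2}=F_{BB}-\frac{F_{Bg}^2}{F_{gg}+I}, \tag{14}
$$

with $I=I_-$ if $F_{Bg}>0$ and $I=I_+$ otherwise. For one event $I=0$, so the value of $\sigma_B$ in Ref. [9] is already optimal. For a catalog, Eq. (14) is tighter than ordinary marginalization whenever $F_{Bg}\ne0$ and another event has the opposite sign of $c$.

### 4.2. The role of correlation

The sign of $c$ decides which limit improves, and $\kappa$ decides by how much. We now determine the sign and bound $\kappa$ without computing an FIM. In this subsection $\mathcal N$ is closed, and each effect is represented by its leading power of $f$, as in Ref. [9]. Define

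$$
u_p=Pf^{-p},\qquad K(p,p')=\langle u_p,u_{p'}\rangle .
$$

**Result 3.** *For any noise spectrum and band, $K(p,p')>0$ if no exponent of $\mathcal N$ lies in the closed interval between $p$ and $p'$.*

The proof uses a standard tool of total positivity [21]. Let $m=\dim\mathcal N$, and let $\Gamma$ be the Gram matrix of a basis of $\mathcal N$. Let $\Delta_p$ be the determinant formed by evaluating this basis and $e^{-px}$ at $m+1$ points. The Andréief identity gives

$$
K(p,p')\det\Gamma=\frac1{(m+1)!}\int\Delta_p\,\Delta_{p'}\prod_{i=1}^{m+1}w(x^{(i)})\,dx^{(i)} . \tag{15}
$$

By repeated use of Rolle's theorem, a nonzero element of $\mathcal N\oplus{\rm span}\{e^{-px}\}$ has at most $m$ real zeros. So $\Delta_p\ne0$ at distinct points, provided $p$ is not an exponent of $\mathcal N$. By continuity in $p$, the determinants $\Delta_p$ and $\Delta_{p'}$ have the same sign. The integrand is thus positive almost everywhere, which proves the result.

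The GR exponents satisfy $q\le5/3$. Equations (7) and (9) then show that $c$ has the sign of $-C_0$. A BNS with $s_1,s_2<11/35$ has $C_0>0$ and improves the upper limit on $\dot G$. A binary BH has $C_0=-13/2$ and improves the lower limit.

Result 3 covers all loss channels at once. When $C_0>0$, each channel has positive overlap with $P\partial_g\Psi$, so $u_+=u$ in Result 2. The single-parameter upper limit is therefore valid and optimal under any nonnegative mixture of loss channels, even if their exponents are unknown. The same holds for the lower limit when $C_0<0$.

To find the gain, we need the cost of marginalizing over these channels instead.

**Result 4.** *Suppose that $f^\nu S_n(f)$ is nondecreasing on the band, and that $p\ne p'$ are not exponents of $\mathcal N$. Then marginalizing over an $f^{-p'}$ term inflates the error on an $f^{-p}$ term by*

$$
\kappa\ \ge\ \frac{p+p'+\frac43-\nu}{|p-p'|}. \tag{16}
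$$

*If $p,p'>\nu/2-2/3$, equality is approached for $S_n\propto f^{-\nu}$ as the upper edge of the band tends to infinity.*

To prove this, put $\beta=\nu-4/3$ and write $w=e^{\beta x}W(x)$. By hypothesis, $W$ is nonincreasing. Let $T=-d/dx$. Since $\mathcal N$ is invariant under $T$, we have $Tu_p-pu_p\in\mathcal N$, and hence

$$
\langle u_{p'},Tu_p\rangle=pK(p,p'). \tag{17}
$$

Let $\hat u_p$ and $\hat u_{p'}$ be the normalized vectors, with overlap $\chi$, so that $\kappa=(1-\chi^2)^{-1/2}$. They are linearly independent, so we can choose a nonzero combination $\phi=a\hat u_p+b\hat u_{p'}$ with $\phi(x_0)=0$. Equation (17) gives

$$
2\langle\phi,T\phi\rangle=(p+p')\|\phi\|^2+(p-p')(a^2-b^2). \tag{18}
$$

Integration by parts gives

$$
\beta\|\phi\|^2-2\langle\phi,T\phi\rangle=\int W\,d(\phi^2e^{\beta x})=w(x_1)\phi(x_1)^2-\int\phi^2e^{\beta x}\,dW\ \ge0. \tag{19}
$$

Finally, the identity

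$$
\|\phi\|^4-(1-\chi^2)(a^2-b^2)^2=\left[\chi(a^2+b^2)+2ab\right]^2
$$

shows that $|a^2-b^2|\le\kappa\|\phi\|^2$. Combining this with Eqs. (18) and (19) yields $\beta\ge p+p'-\kappa|p-p'|$, which is Eq. (16). Appendix B proves sharpness.

For DGR and a varying $G$, we set $p=13/3$ and $p'=7/3$ and find

$$
\kappa\ge\frac{8-\nu}{2}. \tag{20}
$$

With $\nu=4$ this gives $\kappa\ge2$, or $|c|\ge\sqrt3/2$. The bound is independent of the masses, the observing time and the number of free PN coefficients.

Adding a power of $f$ to a closed space leaves it closed. We can therefore apply Eq. (16) to one channel after another and multiply the factors. For $\nu=4$, the factors for $\dot G$ are 2 for DGR, $49/5$ for eccentricity and 7 for drag. Our limit stays at $\sigma^{\rm ind}$ in every case, which gives the following gains.

| Unknown effects besides $\dot G$ | Minimum gain over marginalization |
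|---|---|
| DGR | 2 |
| DGR and eccentricity | 19.6 |
| DGR, eccentricity and drag | 137.2 |
| All loss channels | unbounded |

The last row follows by letting $p'\to13/3$, where marginalization leaves no bound at all. Even then, one BNS with $C_0>0$ and one binary BH give a finite two-sided interval. Its upper end is the single-parameter BNS limit, and its lower end is the single-parameter BH limit.

The bound on $B$ benefits in the same way. Include $f^{-13/3}$ in $\mathcal N$, so that $\dot G$ is marginalized. No exponent of $\mathcal N$ lies between $7/3$ and $34/9$. By Result 3, the upper limit on $B$ then stays valid for an unknown small eccentricity at no cost. By Result 4, marginalizing over eccentricity would loosen it by at least $31/13\simeq2.4$ for $\nu=4$.

## 5. Discussions

We have improved the joint test of DGR and a varying $G$ in both its waveform and its bounds. The main results are the following.

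(I) The leading varying-$G$ coefficient is $11-21S+7\bar s$. It nearly vanishes for some ordinary neutron star–BH binaries. The $-3$PN term keeps the FIM nonsingular for all sensitivities in $[0,1/2]$.

(II) Equations (12) and (14) give the optimal simultaneous bounds for $B\ge0$. One limit on $\dot G$ from each event is free of the correlation penalty, and a mixed catalog improves both limits.

(III) With a closed nuisance space, the same one-sided limit also holds under any mixture of loss channels, for any detector.

(IV) With a closed nuisance space and noise falling no faster than $f^{-4}$, the gain is at least 2 for DGR alone and at least 19.6 with eccentricity.

These results have several limits. Equation (13) is derived from the published numbers of Ref. [9], and we have computed no new FIM numerically. The local pulsar bound on $\dot G$ [4] remains much tighter. Equation (20) is uninformative for noise spectra as steep as $f^{-6}$, although Results 1–3 still apply to them.

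A line-of-sight acceleration has no fixed sign and must be constrained separately. For binary BHs $\lambda_J=\lambda_\eta=0$, so Eq. (6) makes it indistinguishable from $\dot G$ in the phase at every adiabatic order.

Finally, optimality refers to the case in which the loss channels are actually absent. If one of them is strong, our limit remains valid within the linear approximation but becomes loose. One can then take the tighter of our limit and the marginalized limit, with error probabilities that add up to $\alpha$.

## Appendix A. Equations used in the phase calculation

Put $\tau=5M/(256\eta v^8)$. Through relative order $v^3$, Eqs. (4) and (5) give

$$
\frac MR=8\tau\left(1+rv^2-4\pi v^3\right),\qquad t=-\tau\left(1+\frac43rv^2-\frac{32\pi}{5}v^3\right),
$$

$$
\partial_{\ln v}\ln R=8-2rv^2+12\pi v^3,\qquad \partial_{\ln\eta}\ln R=1-\frac{11}{4}\eta v^2,
$$

$$
D=\lambda_J+\left[\left(3+\frac\eta3\right)\lambda_J+\frac\eta6\lambda_\eta\right]v^2,\qquad
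\frac{2\pi f^2}{\dot f}=\frac{5}{48\eta v^5}\left(1+rv^2-4\pi v^3\right).
$$

Inserting Eq. (6) into $\delta\Psi''=-(2\pi/\dot f)(\delta\dot f/\dot f)$ yields

$$
f^2\delta\Psi''=-\frac{25\,gM}{12288\,\eta^2}\,v^{-13}\left(h_0+h_2v^2+h_3v^3\right),
$$

where

$$
\begin{aligned}
h_0&=-\tfrac{13}{3}\lambda_M+8\lambda_J-\lambda_\eta,\\
h_2&=-\tfrac{77}{9}r\lambda_M+\left(16r+24+\tfrac83\eta\right)\lambda_J+\left(\tfrac{49}{12}\eta-\tfrac73r\right)\lambda_\eta,\\
h_3&=\pi\left(\tfrac{104}{3}\lambda_M-64\lambda_J+\tfrac{52}{5}\lambda_\eta\right).
\end{aligned}
$$

A term $v^{-k}$ in $f^2\delta\Psi''$ contributes $9v^{-k}/[k(k+3)]$ to $\delta\Psi$. The integration constants are absorbed into the time and phase of coalescence. Hence $C_0=3h_0$, $C_2=312h_2/77$ and $C_3=24h_3/5$, which rearrange into Eq. (8).

## Appendix B. Sharpness of Eq. (16)

Let $W$ be constant and let $x_1\to\infty$. Split $\mathcal N=\mathcal N_1\oplus\mathcal N_2$, where $\mathcal N_1$ contains the terms with $q>\beta/2$. These are the terms that are square integrable on the half-line.

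We first show that $\mathcal N_2$ drops out. Every nonzero element of $\mathcal N_2$ has infinite norm on the half-line. Because $\mathcal N_2$ is finite dimensional, its elements of unit norm on $[x_0,x_1]$ tend to zero uniformly on each bounded interval. Their overlap with any fixed square-integrable function also tends to zero, as one sees by splitting the integral and applying the Cauchy–Schwarz inequality to the tail. So $K(p,p')$ converges to its half-line value with $\mathcal N=\mathcal N_1$.

On the half-line, Eq. (17) and integration by parts give

$$
(p+p'-\beta)\,K(p,p')=w(x_0)\,u_p(x_0)\,u_{p'}(x_0).
$$

This also holds for $p=p'$, and it is the familiar structure of a Cauchy matrix. It follows that

$$
\chi^2=\frac{(2p-\beta)(2p'-\beta)}{(p+p'-\beta)^2},\qquad \kappa=\frac{p+p'-\beta}{|p-p'|},
$$

which is equality in Eq. (16).
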